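\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\dif}{\nabla_{xy}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[Exact volume conditions on graphs]{Exact volume conditions for semilinear elliptic inequalities with a potential on weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the inequality $\Delta u+vu^\sigma\leq0$, with $\sigma>1$ and an arbitrary positive potential $v$, on infinite weighted graphs. We determine exactly which upper bounds on the volumes of dyadic annuli, and on their volumes with weight $v^{-1/(\sigma-1)}$, exclude positive solutions. The answer is the divergence of one of two explicit series. In particular, the theorem of Monticelli, Punzo and Somaglia holds with a sharp additional logarithm, and its hypothesis on the Laplacian of the distance can be replaced by a growth bound on the volume or on the potential. We also show that the integral test known for $v\equiv1$ does not extend to the weighted volume, even for bounded potentials on graphs of polynomial growth.
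\end{abstract}
\maketitle

\section{Introduction}

A classical problem in nonlinear analysis is to decide, from the growth of the ambient space and the size of a potential $v>0$, whether
\begin{equation}\label{eq}
\Delta u+v(x)u^\sigma\leq0,\qquad \sigma>1,
\end{equation}
has a nonnegative solution other than $u\equiv0$. If it has none, we say that \eqref{eq} has the \emph{Liouville property}. Throughout the paper we write
\[
\beta=\frac1{\sigma-1},\qquad\text{so that}\qquad \sigma\beta=\beta+1=\frac{\sigma}{\sigma-1}.
\]

In $\R^N$, the test function method of Mitidieri and Pohozaev \cite{MP} gives the Liouville property in terms of integrals of $v^{-\beta}$ over annuli. On complete manifolds, Grigor'yan and Kondratiev \cite{GK} and Mastrolia, Monticelli and Punzo \cite{MMP} obtained criteria involving the perturbed weights $v^{-\beta\pm\e}$. For $v\equiv1$, Grigor'yan and Sun \cite{GS} found the sharp volume bound $R^{2\sigma\beta}(\log R)^\beta$. The finer condition
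\begin{equation}\label{inttest}
\int^\infty\frac{R^{2\sigma-1}}{\Vol(B_R)^{\sigma-1}}\,dR=\infty
\end{equation}
was conjectured to suffice by Grigor'yan, Sun and Verbitsky \cite{GSV}. Qin and Sun \cite{QS} recently proved this, together with a version for annuli.

On a weighted graph $(V,\omega,\mu)$, the result of \cite{GS} was obtained by Gu, Huang and Sun \cite{GHS} under an ellipticity condition. General potentials were treated by Monticelli, Punzo and Somaglia \cite[Theorem 3.1]{MPS}. They assume that $\sum_y\omega_{xy}\leq C\mu(x)$ and that $d$ is the distance from a fixed vertex in a pseudo metric with finite balls and bounded jumps. They prove the Liouville property if, for some $\alpha\in[0,1]$ and all large $d$ and $R$,
\begin{equation}\label{mps}
\Delta d\leq \frac{C}{d^{\alpha}}\qquad\text{and}\qquad \sum_{B_{2R}\setminus B_R}v^{-\beta}\mu\leq CR^{(1+\alpha)\sigma\beta}.
\end{equation}
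Jleli and Samet \cite{JS} extended this to abstract cut-off functions and Schr\"odinger operators, again under a pure power bound.

The closest recent work is that of Gu, Hao, Huang and Sun \cite{GHHS}. They characterize the existence of positive solutions through the Green function, and prove by flow decomposition that \eqref{inttest} suffices on every graph when $v\equiv1$. Their geometric criterion for a general $v$ is \eqref{inttest} for the measure $v\mu$ and a complete path metric adapted to $v\mu$. Such a metric need not exist when $v$ is small on a thin set (Example \ref{ex1}). They also treat general potentials under volume doubling, a Poincar\'e inequality and ellipticity.

\smallskip

Our goal is the optimal form of the theorem of \cite{MPS}. The natural guess is that the bound on $\Delta d$ is superfluous, and that it suffices to have
\begin{equation}\label{guess}
\int^\infty\frac{R^{2\sigma-1}}{W(R)^{\sigma-1}}\,dR=\infty,\qquad W(R)=\sum_{B_R}v^{-\beta}\mu .
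\end{equation}
This is false, even for bounded potentials on graphs of polynomial growth (Corollary \ref{false}). The correct condition couples the weighted volume with the logarithm of the unweighted one. We prove the following.
\begin{itemize}
\item Given $\alpha\in[0,1]$ and arbitrary upper bounds for the two volumes of dyadic annuli, the Liouville property holds for all graphs and potentials obeying them \emph{if and only if} one of two explicit series diverges (Theorem \ref{iff}).
\item The second bound in \eqref{mps} may be multiplied by $(\log R)^\beta$, and by no higher power of $\log R$. The first may be replaced by a bound on $|\nabla\log v|$, on $\Vol(B_R)$, or on $v$ (Corollary \ref{log}). For instance, when $\alpha=1$ it is enough that $v$ grows at most polynomially.
\item If the first bound in \eqref{mps} is kept, then the assumptions on the weights and on the jumps can be dropped, and $\alpha$ may be any real number (Theorem \ref{free}).
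\end{itemize}

As in \cite{GSV,GHHS}, we start from the fact that a positive solution forces the Green function $g$ into $\ell^\sigma(v\mu)$. We then bound the mass of $g$ on an annulus from below by the reciprocal of the sum of $|\nabla g|^2/g$ over that annulus. These sums, added over all annuli inside a ball, are at most the logarithm of a capacity. An inequality of Hardy type turns the two estimates into a series condition, and every step can be reversed on a half-line.

\smallskip

Section \ref{mb} fixes the notation. The results are stated in Section \ref{mr}, and nonexistence is proved in Section \ref{proofs}. Section \ref{ex} contains examples, and Section \ref{optimal} the constructions that give optimality.

\section{Mathematical background}\label{mb}

\subsection{The graph setting}
A \emph{weighted graph} $(V,\omega,\mu)$ consists of a countably infinite set $V$, a symmetric function $\omega\colon V\times V\to[0,\infty)$ vanishing on the diagonal, and a function $\mu\colon V\to(0,\infty)$. We write $x\sim y$ if $\omega_{xy}>0$, and $\Vol(\Omega)=\sum_{\Omega}\mu$.

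We fix a pseudo metric $d$ on $V$ and a vertex $x_0$, and put
\[
d(x)=d(x,x_0),\qquad B_r=\{x: d(x)\leq r\},\qquad A_k=B_{2^{k+1}}\setminus B_{2^k}\quad(k\geq0).
\]
The \emph{jump size} is $j=\sup\{d(x,y):x\sim y\}$. The positive constants $c,C$ may change from line to line, but do not depend on vertices, radii or summation indices.

\subsection{The weighted Laplacian}
For $f\colon V\to\R$ let $\dif f=f(y)-f(x)$ and
\[
\Delta f(x)=\frac1{\mu(x)}\sum_{y\sim x}\omega_{xy}\dif f,\qquad |\nabla f|^2(x)=\frac1{\mu(x)}\sum_{y\sim x}\omega_{xy}(\dif f)^2 .
\]
On a locally finite graph, if $f$ or $h$ has finite support, then
\begin{equation}\label{ibp}
-\sum_V(\Delta f)h\mu=\frac12\sum_{x,y}\omega_{xy}\dif f\,\dif h=-\sum_Vf(\Delta h)\mu .
\end{equation}
We write $\mathcal D(f)=\frac12\sum_{x,y}\omega_{xy}(\dif f)^2$. If $f\geq0$, $\Delta f\leq0$ and $f(x)=0$, then $f$ vanishes at the neighbours of $x$. On a connected graph, therefore, a nonnegative superharmonic function is either positive or identically zero.

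\subsection{Assumptions}
We shall use the following conditions.
\begin{itemize}
\item[(A1)] The graph is connected and locally finite, and every ball $B_r$ is finite.
\item[(A2)] $j<\infty$, and $\sum_{y\sim x}\omega_{xy}d(x,y)^2\leq C\mu(x)$ for all $x\in V$.
\item[(A3)$_\alpha$] $\Delta d\leq Cd^{-\alpha}$ outside some ball.
\end{itemize}

\begin{remark}\label{class}
The standing assumptions of \cite{MPS} are (A1), $j<\infty$, $\sum_y\omega_{xy}\leq C\mu(x)$, and (A3)$_\alpha$ for some $\alpha\in[0,1]$. The second and third imply both (A2) and (A3)$_0$. In that setting, the case $\alpha=0$ places no restriction on $\Delta d$.
\end{remark}

\section{Main results}\label{mr}

Let $w=(w_k)_{k\geq0}$ and $m=(m_k)_{k\geq0}$ be arbitrary sequences of positive numbers. We consider the bounds
\begin{align}
\sum_{A_k}v^{-\beta}\mu&\leq w_k\qquad\text{for all }k\geq0,\label{w}\\
\Vol(A_k)&\leq m_k\qquad\text{for all }k\geq0.\label{m}
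\end{align}
Put
\[
p_k=\Big(\frac{4^{k\sigma}}{w_k^{\sigma-1}}\Big)^{\frac1{\sigma+1}},\qquad P_k=\sum_{i\leq k}p_i,\qquad t_k=\sum_{i\geq k}\frac{4^i}{m_i},\qquad H_k=\log\Big(1+\frac1{t_k}\Big),
\]
and define
\[
S(w,m)=\sum_{k\geq0}p_k\Big(\frac{P_k}{H_k}\Big)^\sigma,\qquad S_\alpha(w)=\sum_{k\geq0}\frac{2^{k(1+\alpha)\sigma}}{w_k^{\sigma-1}}.
\]
If $t_0=\infty$, we set $S(w,m)=\infty$. The convergence of these series is unaffected if $w$ or $m$ is multiplied by a constant, or changed in finitely many terms.

\begin{theorem}\label{main}
Assume {\rm(A1)} and {\rm(A2)}. Let $\sigma>1$, $\alpha\in[0,1]$, and let $v>0$ satisfy \eqref{w}. Then \eqref{eq} has the Liouville property in each of the following cases:
\begin{enumerate}[\rm(a)]
\item \eqref{m} holds and $S(w,m)=\infty$;
\item {\rm(A3)}$_\alpha$ holds and $S_\alpha(w)=\infty$;
\item $|\nabla\log v|\leq Cd^{-\alpha}$ outside some ball and $S_\alpha(w)=\infty$.
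\end{enumerate}
\end{theorem}

Parts (a) and (b) extract everything that follows from the two volume bounds and (A3)$_\alpha$.

\begin{theorem}\label{iff}
Fix $\sigma>1$, $\alpha\in[0,1]$ and positive sequences $w,m$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item \eqref{eq} has the Liouville property for every graph and every $v>0$ satisfying {\rm(A1)}, {\rm(A2)}, {\rm(A3)}$_\alpha$, \eqref{w} and \eqref{m};
\item $S(w,m)=\infty$ or $S_\alpha(w)=\infty$.
\end{enumerate}
The equivalence remains true if {\rm(i)} is restricted to graphs with $\mu(x)=\sum_y\omega_{xy}$ and the graph distance. In particular, it holds in the setting of \cite{MPS}.
\end{theorem}

For regular growth the conditions are simple. Let $\Lambda_\alpha(R)=R^{1-\alpha}$ if $0\leq\alpha<1$, and $\Lambda_1(R)=\log R$.

\begin{corollary}\label{log}
Assume {\rm(A1)} and {\rm(A2)}. Let $\alpha\in[0,1]$, and suppose that
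\begin{equation}\label{logbound}
\sum_{B_{2R}\setminus B_R}v^{-\beta}\mu\leq CR^{\frac{(1+\alpha)\sigma}{\sigma-1}}(\log R)^{\frac1{\sigma-1}}\qquad\text{for all large }R.
\end{equation}
Then \eqref{eq} has the Liouville property if any one of the following holds for all large $d$ or $R$:
\[
\begin{array}{ll}
(1)\ \ \Delta d\leq Cd^{-\alpha};\qquad&(2)\ \ |\nabla\log v|\leq Cd^{-\alpha};\\[3pt]
(3)\ \ \log\Vol(B_R)\leq C\Lambda_\alpha(R);\qquad&(4)\ \ \log v\leq C\Lambda_\alpha(d).
\end{array}
\]
\end{corollary}

The last result needs neither (A2) nor a pointwise bound on $\Delta d$.

\begin{theorem}\label{free}
Assume only {\rm(A1)}, let $\sigma>1$ and $v>0$, and put $U(R)=\sum_{B_R}\big((\Delta d)^+\big)^{\sigma\beta}v^{-\beta}\mu$. If
\[
\int^\infty\Big(\frac R{U(R)}\Big)^{\sigma-1}dR=\infty,
\]
then \eqref{eq} has the Liouville property. This is the case whenever {\rm(A3)}$_\alpha$ and \eqref{logbound} hold for some $\alpha\in\R$.
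\end{theorem}

\begin{remark}
(i) The theorem of \cite{MPS} is the case of Theorem \ref{main}(b) in which the terms of $S_\alpha(w)$ are bounded away from zero.

(ii) Taking $w_k=W(2^{k+1})$, with $W$ as in \eqref{guess}, one sees that (b) and (c) apply whenever $\int^\infty R^{(1+\alpha)\sigma-1}W(R)^{1-\sigma}dR=\infty$. For $v\equiv1$ and $\alpha=1$, part (c) thus gives the criterion \eqref{inttest} of \cite{GHHS}. That paper does not assume $j<\infty$; see Remark \ref{jumps}.

(iii) The power of the logarithm in \eqref{logbound} cannot be increased, even if (1)--(4) all hold. The condition $S_\alpha(w)=\infty$ in (c) is also exact. Both facts follow from Theorem \ref{opt2}.
\end{remark}

\section{Proof of the nonexistence results}\label{proofs}

We first record the integrability of the Green function. It is known (see \cite{GSV} for manifolds and \cite{GHHS} for graphs), and we include a short proof.

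Under (A1), let $g_n$ be the solution of $-\mu\Delta g_n=\one_{\{x_0\}}$ in $B_n$ with $g_n=0$ outside $B_n$. By the maximum principle on finite sets, $g_n$ exists, is unique, and satisfies $0\leq g_n\leq g_{n+1}$. Let $g=\lim_n g_n$.

\begin{lemma}\label{green}
Assume {\rm(A1)}. If \eqref{eq} has a nonnegative solution $u\not\equiv0$, then $0<g<\infty$, $-\mu\Delta g=\one_{\{x_0\}}$, and
\begin{equation}\label{energy}
\sum_Vg^\sigma v\mu<\infty .
\end{equation}
\end{lemma}

\begin{proof}
We know that $u>0$. Put $z=g_n/u$ and $h=g_n^\sigma u^{1-\sigma}$. By Young's inequality,
\[
h(y)\geq\sigma z(x)^{\sigma-1}g_n(y)-(\sigma-1)z(x)^\sigma u(y),
\]
with equality for $y=x$. Hence
\[
\Delta h\geq\sigma z^{\sigma-1}\Delta g_n-(\sigma-1)z^\sigma\Delta u\geq\sigma z^{\sigma-1}\Delta g_n+(\sigma-1)g_n^\sigma v .
\]
Since $\sum_V\mu\Delta h=0$ and $z$ vanishes outside $B_n$, we obtain
\[
(\sigma-1)\sum_Vg_n^\sigma v\mu\leq\sigma\big(g_n(x_0)/u(x_0)\big)^{\sigma-1}.
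\]
The term $x_0$ on the left shows that $g_n(x_0)$ is bounded. Monotone convergence then gives \eqref{energy}. In particular $g$ is finite, the equation passes to the limit, and $g>0$.
\end{proof}

In the rest of this section we suppose that such a solution $u$ exists. Let $\vec E$ contain each edge exactly once, oriented as a pair $(x,y)$ with $g(x)\geq g(y)$. Put
\[
D_{xy}=g(x)-g(y),\qquad I_{xy}=\omega_{xy}\frac{D_{xy}^2}{g(x)} .
\]
By \eqref{ibp}, every finitely supported $\phi$ satisfies
\begin{equation}\label{flux}
\phi(x_0)=-\sum_Vg(\Delta\phi)\mu=\sum_{\vec E}\omega_{xy}D_{xy}\big(\phi(x)-\phi(y)\big).
\end{equation}

The next lemma is a logarithmic Caccioppoli inequality in the spirit of Moser \cite{Mo}. The truncation at level $t$ makes the bound logarithmic in $\mathcal D(\p)$.

\begin{lemma}\label{cacc}
For every finitely supported $\p$ and every $t>0$,
\[
\sum_{(x,y)\in\vec E:\ \p(x)=\p(y)=1}I_{xy}\leq\log^+\frac{g(x_0)}t+8t\,\mathcal D(\p).
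\]
\end{lemma}

\begin{proof}
Put $F=\log^+(g/t)$, $f=\log^+(t/g)$ and $F_n=\log^+(g_n/t)$, with $\log^+0=0$. By \eqref{ibp},
\[
\sum_{\vec E}\omega_{xy}\dif g_n\dif F_n=F_n(x_0).
\]
All terms are nonnegative, so Fatou's lemma yields
\begin{equation}\label{upper}
\sum_{\vec E}\omega_{xy}D_{xy}\big(F(x)-F(y)\big)\leq\log^+\frac{g(x_0)}t .
\end{equation}

Now let $\phi=\p^2f$. Fix $(x,y)\in\vec E$, and write $D=D_{xy}$ and $\eta=|\dif\p|$. Then $\dif f\geq0$ and
\[
D\,\dif\phi\geq\p(y)^2D\,\dif f-Df(x)\big(2|\p(y)|\eta+\eta^2\big).
\]
If $f(x)>0$, then $g(x)=te^{-f(x)}$ and $\dif f=\log(g(x)/g(y))\geq D/g(x)$. Since $D\leq g(x)$, it follows that
\begin{align*}
Df(x)\big(2|\p(y)|\eta+\eta^2\big)&\leq\frac{\p(y)^2D^2}{2g(x)}+g(x)\big(2f(x)^2+f(x)\big)\eta^2\\
&\leq\tfrac12\p(y)^2D\,\dif f+4t\eta^2 .
\end{align*}
The resulting bound is trivial if $f(x)=0$. By \eqref{flux}, $\sum_{\vec E}\omega_{xy}D_{xy}\dif\phi=-\phi(x_0)\leq0$. Therefore
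\begin{equation}\label{lower}
\sum_{\vec E}\omega_{xy}\p(y)^2D_{xy}\dif f\leq8t\,\mathcal D(\p).
\end{equation}
Finally, $D_{xy}/g(x)\leq\log(g(x)/g(y))=F(x)-F(y)+\dif f$. The lemma follows by adding \eqref{upper} and \eqref{lower}.
\end{proof}

We also need an inequality of Hardy type, together with its converse.

\begin{lemma}\label{hardy}
Let $p_k>0$ and $P_k=\sum_{i\leq k}p_i$, and let $(H_k)$ be positive and nondecreasing. Then $\sum_kp_k(P_k/H_k)^\sigma<\infty$ if and only if there are $\delta_k>0$ such that
\begin{equation}\label{delta}
\sum_{i\leq k}\delta_i\leq H_k\quad\text{for all }k,\qquad \sum_kp_k^{\sigma+1}\delta_k^{-\sigma}<\infty .
\end{equation}
\end{lemma}

\begin{proof}
For $\gamma\geq1$, comparison with integrals gives
\begin{equation}\label{elem}
P_k^\gamma\leq\gamma\sum_{i\leq k}p_iP_i^{\gamma-1},\qquad\sum_{k>i}p_kP_k^{-\gamma-1}\leq P_i^{-\gamma}.
\end{equation}
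Assume \eqref{delta}, and let $e_i=p_i^{\sigma+1}\delta_i^{-\sigma}$. By \eqref{elem} and H\"older's inequality,
\[
(P_k^2/2)^{\sigma+1}\leq\Big(\sum_{i\leq k}p_iP_i\Big)^{\sigma+1}\leq H_k^\sigma\sum_{i\leq k}e_iP_i^{\sigma+1}.
\]
Consequently
\[
\sum_kp_k\Big(\frac{P_k}{H_k}\Big)^\sigma\leq2^{\sigma+1}\sum_ie_iP_i^{\sigma+1}\sum_{k\geq i}p_kP_k^{-\sigma-2}\leq2^{\sigma+2}\sum_ie_i<\infty .
\]

Conversely, suppose that $c_i=p_i(P_i/H_i)^\sigma$ is summable, and let $M_k=\sup_{n\geq k}P_n/H_n$. By \eqref{elem} and the monotonicity of $H$, we have $P_n^{\sigma+2}\leq(\sigma+2)H_n^\sigma\sum_{i\leq n}c_iP_i$. Hence
\[
M_k^\sigma\leq(\sigma+2)\sum_i\frac{c_iP_i}{\max\{P_i,P_k\}^2}.
\]
Since $\sum_kp_k\max\{P_i,P_k\}^{-2}\leq2/P_i$, the series $\sum_kp_kM_k^\sigma$ converges. Set $\delta_k=p_k/M_k$. Then $p_k^{\sigma+1}\delta_k^{-\sigma}=p_kM_k^\sigma$, and $\delta_i\leq p_iH_k/P_k$ for $i\leq k$. This proves \eqref{delta}.
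\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In each case we show that the existence of $u$ makes the relevant series converge. Put
\[
E_k=\sum_{A_k}g^\sigma v\mu,\qquad T_k=\sum_{A_k}g\mu .
\]
By \eqref{energy} and H\"older's inequality,
\begin{equation}\label{holder}
\sum_kE_k<\infty,\qquad T_k^\sigma w_k^{1-\sigma}\leq E_k .
\end{equation}
Choose $k_0$ such that $2^{k_0}>5j$ and, in cases (b) and (c), such that the pointwise hypothesis holds outside $B_{2^{k_0}}$. Let $k\geq k_0$ and $R=2^k$.

We call $\phi$ a \emph{cut-off at scale $k$} if $\phi=1$ on $B_{6R/5}$ and $\phi=0$ where $d\geq9R/5$. Since $j<R/5$, every edge with $\dif\phi\neq0$ then has both endpoints in $A_k$. We use the profiles
\[
\Theta_l(s)=\min\{1,(l+1-5s)^+\},\qquad l=6,7,8 .
\]
Each is nonincreasing and $5$-Lipschitz, equals $1$ for $s\leq l/5$, and vanishes for $s\geq(l+1)/5$.

\smallskip

\textbf{(a)} The functions $\psi_k=\Theta_6(d/2^k)$ and $\chi_k=\Theta_8(d/2^k)$ are cut-offs at scale $k$. Let $\delta_k$ be the sum of $I_{xy}$ over the edges with $\dif\psi_k\neq0$. By \eqref{flux}, the Cauchy--Schwarz inequality and (A2),
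\[
1\leq\delta_k\sum_{\vec E}\omega_{xy}g(x)(\dif\psi_k)^2\leq C\delta_k4^{-k}T_k .
\]
Thus $\delta_k>0$, and \eqref{holder} gives
\begin{equation}\label{first}
p_k^{\sigma+1}\delta_k^{-\sigma}=(4^k/\delta_k)^\sigma w_k^{1-\sigma}\leq CE_k .
\end{equation}

To bound the partial sums of $(\delta_k)$, we combine the $\chi_i$ as in the Nash-Williams estimate \cite{NW}. For $n\geq k$ let
\[
t_{k,n}=\sum_{i=k}^n\frac{4^i}{m_i},\qquad\p=\frac1{t_{k,n}}\sum_{i=k}^n\frac{4^i}{m_i}\chi_i .
\]
The $\chi_i$ vary on disjoint sets of edges, and $\mathcal D(\chi_i)\leq C4^{-i}m_i$ by (A2) and \eqref{m}. Hence $\mathcal D(\p)\leq C/t_{k,n}$.

The sets of edges defining $\delta_{k_0},\dots,\delta_k$ are disjoint. All their endpoints lie in $B_{8R/5}$, where $\p=1$. So Lemma \ref{cacc} gives
\[
\sum_{i=k_0}^k\delta_i\leq\log^+\frac{g(x_0)}t+\frac{Ct}{t_{k,n}}\qquad\text{for all }t>0 .
\]
If $t_0=\infty$, taking $t=g(x_0)$ and letting $n\to\infty$ would give $\delta_k=0$. Therefore $t_0<\infty$, and $H_k\geq H_0>0$. Taking $t=t_k$ and letting $n\to\infty$, we find
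\begin{equation}\label{second}
\sum_{i=k_0}^k\delta_i\leq C(1+H_k)\leq CH_k .
\end{equation}
Set $\delta_i=1$ for $i<k_0$. By \eqref{first} and \eqref{second}, a constant multiple of $(\delta_k)$ satisfies \eqref{delta}. Lemma \ref{hardy} now gives $S(w,m)<\infty$.

\smallskip

\textbf{(b)} We use the cut-off of \cite{MPS}. Let $\psi\in C^2([0,\infty))$ be nonincreasing, equal to $1$ on $[0,6/5]$ and to $0$ on $[9/5,\infty)$. Put $\phi=\psi(d/R)$. Then $\Delta\phi=0$ outside $A_k$. On $A_k$, Taylor's formula, (A2) and (A3)$_\alpha$ give
\[
-\Delta\phi\leq|\psi'(d/R)|\frac{\Delta d}R+\frac C{R^2}\leq\frac C{R^{1+\alpha}} .
\]
By \eqref{flux}, $R^{1+\alpha}\leq CT_k$. Then \eqref{holder} shows that $S_\alpha(w)<\infty$.

\smallskip

\textbf{(c)} Here the cut-off depends on $g$ and $v$ as well as on $d$. Define
\[
q(s)=\frac a{e^{-s}+e^{(\sigma-1)s}},\qquad Q(s)=\int_{-\infty}^sq,
\]
where $a>0$ is chosen so that $\int_\R q=1/5$. Note that $q\leq a$ and $|q'|\leq\sigma q$. For $t>0$ put
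\[
\kappa=R^{\alpha-1}\leq1,\qquad z=\log\frac{gv^\beta}t,\qquad\zeta=\frac dR+\kappa Q(z),\qquad\phi=\Theta_7(\zeta).
\]
Since $0\leq\kappa Q\leq1/5$, the function $\phi$ is a cut-off at scale $k$. The constants below do not depend on $t$.

Fix $(x,y)\in\vec E$, and write
\[
\tau=D_{xy}/g(x)\in[0,1),\qquad \ell=|\dif d|/R,\qquad \eta=\beta|\dif\log v|.
\]
Then $z(y)\leq z(x)-\tau+\eta$. There are two cases.

If $\eta\leq\tau/2$, then $Q(z(x))-Q(z(y))\geq c\tau q(z(x))$ with $c=e^{-\sigma/2}/2$. Hence
\[
\tau(\dif\zeta)^+\leq\tau\big(\ell-c\kappa q(z(x))\tau\big)^+\leq\frac{\ell^2}{4c\kappa q(z(x))}.
\]
If $\eta>\tau/2$, then
\[
\tau(\dif\zeta)^+\leq2\eta(\ell+a\kappa\eta)\leq\frac{\ell^2}\kappa+(1+2a)\kappa\eta^2 .
\]
Since $q\leq a$, in both cases
\[
D_{xy}\big(\phi(x)-\phi(y)\big)\leq5g(x)\tau(\dif\zeta)^+\leq\frac{Cg(x)}{q(z(x))}\Big(\frac{\ell^2}\kappa+\kappa\eta^2\Big).
\]
For $x\in A_k$, (A2) and the bound on $|\nabla\log v|$ give
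\[
\sum_{y\sim x}\omega_{xy}\Big(\frac{\ell^2}{\kappa}+\kappa\eta^2\Big)\leq CR^{-1-\alpha}\mu(x).
\]
Moreover $ag/q(z)=tv^{-\beta}+t^{1-\sigma}g^\sigma v$. Only edges inside $A_k$ contribute to \eqref{flux}, so
\begin{equation}\label{local}
R^{1+\alpha}\leq C\big(tw_k+t^{1-\sigma}E_k\big)\qquad\text{for all }t>0 .
\end{equation}
In particular $E_k>0$. The choice $t=(E_k/w_k)^{1/\sigma}$ yields $R^{(1+\alpha)\sigma}w_k^{1-\sigma}\leq CE_k$, and hence $S_\alpha(w)<\infty$.
\end{proof}

\begin{remark}\label{jumps}
If $v\equiv1$, $\alpha=1$ and $w_k=\Vol(B_{2^{k+1}})$, the proof of (c) works without $j<\infty$. Replace $d$ in $\zeta$ and $\ell$ by $d_k=\min\{\max\{d,R\},2R\}$, and let $\mu_k(x)=\sum_y\omega_{xy}(\dif d_k)^2$. A positive term in \eqref{flux} has $x\in B_{2R}$, and $\sum_k\mu_k\leq C\mu$. So \eqref{local} holds with $E_k$ replaced by $\sum_Vg^\sigma\mu_k$, which is still summable in $k$. Applied with $v\mu$ in place of $\mu$, this gives another proof of the adapted-metric criterion of \cite{GHHS}.
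\end{remark}

\begin{proof}[Proof of Corollary \ref{log}]
We may take $w_k=C2^{k(1+\alpha)\sigma\beta}(k+1)^\beta$. Then $S_\alpha(w)=c\sum_k(k+1)^{-1}=\infty$, which settles cases (1) and (2).

In cases (3) and (4) we may take $m_k=\exp(C\Lambda_\alpha(2^{k+1}))$. In case (4) this follows from $\Vol(A_k)\leq w_k\max_{A_k}v^\beta$. If $t_0=\infty$, Theorem \ref{main}(a) applies at once. Otherwise $t_k\geq1/m_k$ gives $H_k\leq C\Lambda_\alpha(2^{k+1})$. For $\alpha<1$ we use $P_k\geq p_k$. For $\alpha=1$ the sequence $(p_k)$ decreases, so $P_k\geq(k+1)p_k$. Either way,
\[
p_k(P_k/H_k)^\sigma\geq c\,p_k^{\sigma+1}2^{-k(1-\alpha)\sigma}=c\,2^{k(1+\alpha)\sigma}w_k^{1-\sigma}.
\]
Thus $S(w,m)=\infty$, and Theorem \ref{main}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Lemma \ref{green} and \eqref{flux} use only (A1). The function $\phi=(R-d)^+$ satisfies $-\Delta\phi\leq\Delta d$ in $B_R$ and $-\Delta\phi\leq0$ elsewhere. With $\lambda=g(\Delta d)^+\mu$, \eqref{flux} therefore gives
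\[
\sum_{B_R}\lambda\geq R\qquad\text{for all }R>0 .
\]
We construct functions $\theta_n\geq0$, $n\geq1$, supported in $B_{2^n}$, such that $\sum_n\theta_n\leq1$ and $\sum_V\theta_n\lambda=2^{n-1}$. Given $\theta_1,\dots,\theta_{n-1}$, the function $\rho_n=(1-\sum_{i<n}\theta_i)\one_{B_{2^n}}$ satisfies $\sum_V\rho_n\lambda\geq2^n-2^{n-1}$. So we can take for $\theta_n$ a multiple of $\rho_n$ by a factor in $(0,1]$.

By H\"older's inequality,
\[
2^{(n-1)\sigma}\leq U(2^n)^{\sigma-1}\sum_V\theta_ng^\sigma v\mu .
\]
By \eqref{energy}, $\sum_n2^{n\sigma}U(2^n)^{1-\sigma}<\infty$. Since $U$ is nondecreasing, the integral in the statement converges. This proves the first assertion.

Finally, (A3)$_\alpha$ and \eqref{logbound} show that $A_k$ contributes at most $C2^{k\sigma\beta}(k+1)^\beta$ to $U$. Hence $U(R)\leq CR^{\sigma\beta}(\log R)^\beta$ for large $R$, and the integrand is at least $c/(R\log R)$.
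\end{proof}

\section{Examples}\label{ex}

\begin{example}\label{ex1}
Take an infinite connected graph of bounded degree, with unit edge weights, $\mu$ equal to the degree, and the graph distance. Suppose that the spheres around $x_0$ have unbounded cardinality, and that
\[
\Vol(B_R)\leq CR^{2\sigma\beta}(\log R)^\beta\qquad\text{for }R\geq2.
\]
Choose a ray $x_0\sim x_1\sim\cdots$ with $d(x_n)=n$. Let $v(x_n)=(n+1)^{-\sigma-1}$, and let $v=1$ elsewhere. The contribution of the ray to the weighted volume of $B_{2R}\setminus B_R$ is of order $R^{(\sigma+1)\beta+1}=R^{2\sigma\beta}$. By Corollary \ref{log}(4) with $\alpha=1$, the Liouville property holds.

The theorem of \cite{MPS} does not apply with this distance, since it would require (A3)$_1$. Indeed, $\Delta d$ takes finitely many values, so (A3)$_1$ forces $\Delta d\leq0$ outside a ball. Summing $\mu\Delta d$ over a sphere then shows that the number of edges between consecutive spheres is eventually nonincreasing. The spheres would thus have bounded cardinality.

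The adapted-metric criterion of \cite{GHHS} does not apply for any choice of metric. Edge lengths $\rho$ adapted to $v\mu$ satisfy $\sum_y\omega_{xy}\rho(x,y)^2\leq v(x)\mu(x)$, so that $\rho(x_n,x_{n+1})\leq C(n+1)^{-(\sigma+1)/2}$. The ray therefore has finite length, and the path metric is not complete.
\end{example}

\begin{example}\label{ex2}
The critical logarithmic power depends on the unweighted volume. Consider graphs with $\mu(x)=\sum_y\omega_{xy}$ and the graph distance, with no further condition on $\Delta d$. Let
\[
w_k=4^{k\sigma\beta}(k+1)^{\theta\beta},\qquad\theta\in\R .
\]
Then $S_0(w)<\infty$ and $p_k=(k+1)^{-\theta/(\sigma+1)}$. For large $k$, the sum $P_k$ is comparable to $kp_k$, $\log k$ or $1$, according as $\theta<\sigma+1$, $\theta=\sigma+1$ or $\theta>\sigma+1$. Theorem \ref{iff} with $\alpha=0$ gives the following.
\begin{itemize}
\item If $m_k=\exp(2(k+1)^\gamma)$ with $\gamma\geq1$, then $H_k\asymp(k+1)^\gamma$. The bounds \eqref{w} and \eqref{m} imply the Liouville property exactly when $\theta\leq1-(\gamma-1)\sigma$.
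\item If $m_k=4^k(k+1)^\gamma$ with $\gamma>1$, then $H_k\asymp\log(k+2)$. The bounds imply the Liouville property exactly when $\theta\leq\sigma+1$.
\end{itemize}
\end{example}

\section{Optimality of the volume growth conditions}\label{optimal}

By a \emph{half-line} we mean the graph on $\{0,1,2,\dots\}$ with edge weights $\omega_n>0$ between $n-1$ and $n$, with $\mu(x)=\sum_y\omega_{xy}$, $x_0=0$, and the graph distance. It satisfies (A1) and (A2), and $A_k=\{2^k+1,\dots,2^{k+1}\}$.

Multiplying $\omega$ and $\mu$ by the same constant does not change $\Delta$. It therefore suffices below to obtain \eqref{w} and \eqref{m} up to a constant factor. The examples can also be transferred to any homogeneous tree, by sharing $\omega_n$ equally among the edges between generations $n-1$ and $n$ and using radial functions.

The last assertion of the next lemma is a one-dimensional case of the Green function criterion in \cite{GSV,GHHS}.

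\begin{lemma}\label{line}
Let $\alpha\in[0,1]$. Let $0<\lambda_n\leq Cn^{-\alpha}$ for $n\geq1$, with $n^2\lambda_n$ nondecreasing. Define
\[
g(0)=1,\qquad g(n)=\frac{g(n-1)}{1+\lambda_n},\qquad\omega_n=\frac1{\lambda_ng(n)} .
\]
The corresponding half-line satisfies {\rm(A3)}$_\alpha$, and $g(n)\mu(n)\leq C/\lambda_n$ for $n\geq1$. If $v>0$ and $\sum g^\sigma v\mu<\infty$, then \eqref{eq} has a positive solution.
\end{lemma}

\begin{proof}
We have
\[
\frac{\omega_{n+1}}{\omega_n}=\frac{\lambda_n}{\lambda_{n+1}}(1+\lambda_{n+1})\leq\Big(1+\frac1n\Big)^2(1+Cn^{-\alpha})\leq1+Cn^{-\alpha}.
\]
Hence $\Delta d(n)=(\omega_{n+1}-\omega_n)/\mu(n)\leq Cn^{-\alpha}$ and $\mu(n)\leq C\omega_n$. This proves the first two assertions.

Since $\omega_n(g(n-1)-g(n))=1$, the function $G_i=\min\{g,g(i)\}$ satisfies $-\mu\Delta G_i=\one_{\{i\}}$. Put $f=g^\sigma v\mu$, $K=\sum_if(i)$ and $u=\e\sum_if(i)G_i$. Then $0<u\leq\e Kg$, and
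\[
-\Delta u=\e g^\sigma v\geq vu^\sigma\qquad\text{as soon as }\e^{\sigma-1}K^\sigma\leq1. \qedhere
\]
\end{proof}

Together with Theorem \ref{main}, the next result proves Theorem \ref{iff}.

\begin{theorem}\label{opt1}
Let $\alpha\in[0,1]$, and suppose that $S(w,m)<\infty$ and $S_\alpha(w)<\infty$. Then there are a half-line and a potential $v>0$ satisfying {\rm(A3)}$_\alpha$, \eqref{w} and \eqref{m}, for which \eqref{eq} has a positive solution. Moreover, $v^\beta\leq Cm_k/w_k$ on $A_k$.
\end{theorem}

\begin{proof}
We have $t_0<\infty$, and Lemma \ref{hardy} provides a sequence $(\delta_k')$ satisfying \eqref{delta}. Put
\[
\e_k=\frac{t_k-t_{k+1}}{\sqrt{t_k}}=\frac{4^k}{m_k\sqrt{t_k}},\qquad\delta_k=\min\Big\{\frac{\delta_k'}2,\,2^{k(1-\alpha)}\Big\}+\e_k .
\]
The sequence $(\e_k)$ is summable, because $\e_k\leq2(\sqrt{t_k}-\sqrt{t_{k+1}})$. Using also $S_\alpha(w)<\infty$, we get
\begin{equation}\label{three}
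\delta_k\leq C2^{k(1-\alpha)},\qquad\sum_{i\leq k}\delta_i\leq\frac{H_k}2+C,\qquad\sum_kp_k^{\sigma+1}\delta_k^{-\sigma}<\infty .
\end{equation}
Define
\[
\lambda_1=\delta_0,\qquad\lambda_n=\frac1{n^2}\sum_{i:\,2^i<n}2^i\delta_i\quad(n\geq2).
\]
By the first bound in \eqref{three}, Lemma \ref{line} applies. For $n\in A_k$ we have $\lambda_n\geq2^{-k-2}\delta_k$, and hence
\begin{equation}\label{T}
T_k:=\sum_{A_k}g\mu\leq C4^k/\delta_k .
\end{equation}
Since $\sum_{l>2^i}l^{-2}\leq2^{-i}$, for $n\in A_k$ we also have
\[
\frac1{g(n)}\leq\exp\Big(\sum_{l\leq n}\lambda_l\Big)\leq\exp\Big(\delta_0+\sum_{i\leq k}\delta_i\Big)\leq Ce^{H_k/2}\leq\frac C{\sqrt{t_k}} .
\]
Combining this with \eqref{T} and $\delta_k\geq\e_k$ gives
\begin{equation}\label{vol}
\Vol(A_k)\leq\frac{T_k}{\min_{A_k}g}\leq\frac{C4^k}{\e_k\sqrt{t_k}}=Cm_k .
\end{equation}

Finally, set $v(0)=v(1)=1$ and $v^\beta=T_k/(w_kg)$ on $A_k$. Then $\sum_{A_k}v^{-\beta}\mu=w_k$, and $v^\beta\leq Cm_k/w_k$ on $A_k$ by \eqref{vol}. By \eqref{T},
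\[
\sum_{A_k}g^\sigma v\mu=T_k^\sigma w_k^{1-\sigma}\leq Cp_k^{\sigma+1}\delta_k^{-\sigma}.
\]
The right-hand side is summable by \eqref{three}, so Lemma \ref{line} provides a positive solution.
\end{proof}

We can now disprove the guess \eqref{guess}.

\begin{corollary}\label{false}
For every $\sigma>1$ there are a half-line with $\Vol(B_R)\leq CR^{2\sigma\beta}$ for $R\geq1$, and a bounded potential $v>0$, such that \eqref{guess} holds and \eqref{eq} has a positive solution.
\end{corollary}

\begin{proof}
Let $k^*$ be the least element of $\{1,2,4,8,\dots\}$ with $k^*\geq k$. Put
\[
m_k=4^{k\sigma\beta},\qquad w_k=\big(4^{k\sigma}2^{k^*-k}\big)^\beta\geq m_k .
\]
Then $p_k=2^{(k-k^*)/(\sigma+1)}\leq1$. Each value of $k^*$ contributes a bounded amount to $P_k$, so $P_k\leq C\log(k+2)$. Also $t_k=C4^{-k\beta}$, so $H_k\geq c(k+1)$. Hence $S(w,m)<\infty$, and clearly $S_0(w)<\infty$. Theorem \ref{opt1} with $\alpha=0$ gives a half-line with the stated volume growth, a bounded potential, and a positive solution.

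If $n$ is a power of $2$, then $k^*\leq n$ for all $k\leq n$. Therefore
\[
W(2^{n+1})\leq C+\sum_{k\leq n}\big(4^{k\sigma}2^{n-k}\big)^\beta\leq C4^{n\sigma\beta}.
\]
Each such interval $[2^n,2^{n+1}]$ contributes at least a fixed positive amount to the integral in \eqref{guess}, which thus diverges.
\end{proof}

The last result shows that the condition $S_\alpha(w)=\infty$ cannot be weakened, even when all four alternatives in Corollary \ref{log} hold together.

\begin{theorem}\label{opt2}
Let $\alpha\in[0,1]$ and $S_\alpha(w)<\infty$. Then there are a half-line and a potential $v>0$ satisfying \eqref{w} and conditions {\rm(1)--(4)} of Corollary \ref{log}, for which \eqref{eq} has a positive solution.
\end{theorem}

\begin{proof}
Apply Lemma \ref{line} with $\lambda_n=n^{-\alpha}$. Then (1) holds and $g(n)\mu(n)\leq Cn^\alpha$. Moreover $\log(1/g(n))\leq C\Lambda_\alpha(n)$ for $n\geq2$, which gives (3).

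Let $c_k=2^{k(1+\alpha)\sigma}w_k^{1-\sigma}$, which is summable. Set $v(0)=1$ and, for $n\geq1$,
\[
\theta_n=\frac1{n^{1+\alpha}}\sum_kc_k\min\Big\{\frac n{2^k},\frac{2^k}n\Big\},\qquad v(n)=\theta_ng(n)^{1-\sigma}.
\]
The sequence $(\theta_n)$ is bounded, so (4) holds. Also $|\log(\theta_{n+1}/\theta_n)|\leq3/n$ and $|\log(g(n+1)/g(n))|\leq n^{-\alpha}$, so (2) holds.

For $n\in A_k$ we have $\theta_n\geq c\,2^{-k(1+\alpha)}c_k$. Hence
\[
\sum_{A_k}v^{-\beta}\mu=\sum_{n\in A_k}\theta_n^{-\beta}g(n)\mu(n)\leq C2^{k(1+\alpha)(1+\beta)}c_k^{-\beta}=Cw_k .
\]
Finally,
\[
\sum_{n\geq1}g(n)^\sigma v(n)\mu(n)\leq C\sum_kc_k\sum_{n\geq1}\frac1n\min\Big\{\frac n{2^k},\frac{2^k}n\Big\}\leq C\sum_kc_k<\infty ,
\]
and Lemma \ref{line} provides a positive solution.
\end{proof}

\begin{remark}
The choice $w_k=2^{k(1+\alpha)\sigma\beta}(k+1)^{\beta+\e}$, with $\e>0$, shows that the power of $\log R$ in Corollary \ref{log} is optimal. It is also optimal in Theorem \ref{free}, for every real $\alpha$. To see this, take the example for $\alpha=1$, multiply $\mu(n)$ by $(n+1)^{\alpha-1}$, and divide $v(n)$ by the same factor. The solution is unchanged, (A3)$_\alpha$ holds, and \eqref{logbound} holds with $(\log R)^{\beta+\e}$ in place of $(\log R)^\beta$.
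\end{remark}

\end{document}
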